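\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand\defn[1]{\textbf{\textit{\boldmath #1}}}
\newcommand\sd{\mathbin{\triangle}}

\title{A Short Proof that Flattening \\ Fixed-Angle Orthogonal Chains is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a cycle of unit-length edges in which every joint is required either
to be straight or to make a right angle.
Demaine, Ito, Lynch, and Uehara showed that it is strongly NP-complete to decide
whether such a chain can be laid in the plane without crossings.
We give a short, self-contained proof by reduction from Vertex Cover.
The chain is a serpentine whose rows trace the motion of particles jumping
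on a line. One congruence forces the global shape of the serpentine,
and one parity count recovers the vertex cover.
No planar satisfiability, wire routing, or case analysis of gadget foldings
is needed.

We also derive the two companion results for open chains:
strong NP-completeness of fixed-angle HP folding with two H vertices,
and of packing a chain of length $O(s)$ into an $s\times s$ square.
\end{abstract}

\section{Introduction}

This paper gives a new hardness proof for a basic folding problem.
The input is a closed chain of unit edges, with an angle of $90^\circ$ or
$180^\circ$ prescribed at each vertex.
We may turn left or right at each $90^\circ$ vertex, and the
\defn{flattening problem} asks whether some choice of turns produces a simple
polygon. Chains with prescribed angles model both protein backbones
and Snake Cube puzzles.

Demaine and Eisenstat \cite{DE} proved flattening strongly NP-hard when
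nonorthogonal angles are allowed.
Demaine, Ito, Lynch, and Uehara \cite{DILU} settled the orthogonal case.
Their reduction follows Pilz's construction for linked planar 3SAT \cite{Pilz},
and determines the possible foldings of frame, spiral, insulation, choice,
sheath, and variable gadgets.
They also proved hardness of two problems on open chains:
folding in the fixed-angle Hydrophobic--Hydrophilic (HP) model,
and packing into a square, which was posed by Abel et al.~\cite{Abel}.

The simplest earlier alternative that we know of is due to the
MIT Hardness Group \cite{MIT}, who reduce Numerical 3D Matching to packing an
open chain into a rectangle.
They need a segment packing lemma to handle unintended foldings, and a wire lemma
to connect arbitrarily permuted blocks by disjoint paths of prescribed lengths.
Reaching closed chains by this route also requires a frame to stand in for
the rectangle.

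Our reduction has two steps.
First we encode Vertex Cover in a one-dimensional puzzle, in which particles
make jumps of prescribed lengths, in directions of our choice, without passing
one another.
Then we draw the trajectories of the particles over time and join them end to
end into a single closed chain.
In every noncrossing configuration of this chain, the only directions that can
vary are those of the jumps, so we never have to enumerate foldings.

Several ideas come from earlier work.
Forcing the directions of segments by closure modulo an integer is the idea
behind the frame gadget of \cite{DILU}, where the modulus is~$5$;
we use a large modulus and apply it to the whole chain at once.
With a single particle, our puzzle is essentially the ruler folding problem of
Hopcroft, Joseph, and Whitesides \cite{HJW}.
Our formulation of Vertex Cover is a special case of the binary closest string
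problem, shown NP-complete by Frances and Litman \cite{FL}.
Finally, as in \cite{DILU}, we treat open chains by cutting the closed chain and
holding its ends together with an H--H contact or with long segments.
The only result that we use without proof is the NP-hardness of Vertex Cover
\cite{Karp}.

\section{Preliminaries}

\subsection{Linkages}

We use the terminology of \cite{DILU}.
In this paper, a \defn{chain} is always fixed-angle, orthogonal, and
equilateral: it is a path (\defn{open chain}) or cycle (\defn{closed chain})
of unit-length edges, with an angle of $90^\circ$ or $180^\circ$ assigned to
each vertex of degree two.
A \defn{configuration} places the vertices in the plane with these lengths and
angles. It is \defn{noncrossing} if edges meet only at common vertices of the
chain; in particular, touching is forbidden.

A \defn{segment} is a maximal straight subchain.
We specify a chain by listing the positive integer lengths of its segments.
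In any configuration, after a rotation, the segments are alternately horizontal
and vertical. The input lists every vertex of the chain, so segment lengths are
in effect written in unary, and NP-hardness means strong NP-hardness.

In the \defn{HP model}, each vertex is labeled H or P.
An \defn{H--H contact} is a pair of H vertices that are at distance~$1$ but are
not joined by an edge. The \defn{HP folding problem} asks for a noncrossing
configuration with at least a given number of contacts.
The \defn{square packing problem} asks for a noncrossing configuration inside
$[0,s]^2$ with axis-parallel edges.
Flattening, HP folding, and square packing are all in NP: the list of turns
determines a configuration on the integer grid up to isometry, and this
configuration can be checked directly.

The following fact is our tool for forcing directions.

\begin{observation}\label{obs:mod}
Let $M>2q$, and let $d_0\equiv -q$ and $d_1\equiv\dots\equiv d_q\equiv 1$
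modulo~$M$. If $d_0\pm d_1\pm\dots\pm d_q\equiv 0 \pmod M$,
then all of the signs are $+$.
\end{observation}

\begin{proof}
With $f$ minus signs, the sum is $-2f$ modulo $M$, and $0\le 2f<M$.
\end{proof}

\subsection{Balanced Vertex Cover}

Given a graph $G$ with $n$ vertices and an integer $k\le n$, the
\defn{Vertex Cover} problem asks whether some set of $k$ vertices meets every
edge. It is NP-complete \cite{Karp}.
We may assume that the instance is \defn{balanced}, meaning that
$n=2k$ and $k$ is positive and even.
Indeed, the answer is unchanged if we add a disjoint triangle and raise $k$
by~$2$, add a disjoint edge and raise $k$ by~$1$, or add an isolated vertex.
So we add triangles until $2k>n$, one edge if $k$ is odd, and then isolated
vertices until $n=2k$.

Write $[i]=\{1,\dots,i\}$, and let $\sd$ denote symmetric difference.
For a balanced instance with vertex set $[n]$, let $C_1=\emptyset$ and $C_2=[n]$,
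and let $C_3,\dots,C_m$ be the edges of $G$, viewed as two-element sets.

\begin{observation}\label{obs:cover}
A set $S\subseteq[n]$ is a vertex cover of size $k$ if and only if
$|S\sd C_j|\le k$ for all $j\in[m]$.
\end{observation}

\begin{proof}
The conditions for $C_1$ and $C_2$ together say that $|S|=k$.
For an edge $C_j$, we then have $|S\sd C_j|=k+2-2|S\cap C_j|$,
which is at most $k$ exactly when $S$ meets~$C_j$.
\end{proof}

\section{Flattening Closed Chains is Strongly NP-complete}\label{sec:closed}

\begin{theorem}[\cite{DILU}]\label{th:closed}
It is strongly NP-complete to decide whether a fixed-angle orthogonal
equilateral closed chain has a noncrossing configuration in the plane.
\end{theorem}

Fix a balanced instance $(G,k)$, and note that $4$ divides~$n$.
We place $n$ particles on a vertical line between a floor and a ceiling.
A \defn{state} is an integer vector $y$ with
\[
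  0=y_0\le y_1\le\dots\le y_n\le y_{n+1}=n^2+n,
\]
where $y_i$ is the position of particle $i\in[n]$.
The \defn{home state} has $y_i=in$ for all~$i$.
A \defn{schedule} is a list of \defn{moves} $(p_1,\ell_1),\dots,(p_T,\ell_T)$,
where $p_t\in[n]$ is a particle and $\ell_t$ is a positive integer length.
A \defn{run} of the schedule is a sequence of states $y^0,\dots,y^T$ in which
$y^t$ is obtained from $y^{t-1}$ by changing coordinate $p_t$ by $\pm\ell_t$.
A run is a \defn{round trip} if it starts and ends in the home state.

We first build a schedule from $G$, and then a chain from the schedule.

\subsection{Squeeze and Shuffle Gadgets}

The schedule consists of $m$ squeezes, one for each set $C_j$,
alternating with shuffles:
\[
  \text{shuffle }0,\quad \text{squeeze }1,\quad \text{shuffle }1,\quad \dots,
  \quad \text{squeeze }m,\quad \text{shuffle }m.
\]
Every \defn{squeeze} is the same list of $2n$ moves,
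\[
  (1,n),\ (2,2n),\ \dots,\ (n,n^2),\quad (n,n^2),\ \dots,\ (2,2n),\ (1,n).
\]
In \defn{shuffle} $j$, the particles $i=1,\dots,n$ move one after another:
\begin{itemize}
\item if $j=0$ or $j=m$, then particle $i$ makes $n$ moves of length $1$;
\item otherwise, particle $i$ makes $n+|C_j\cap[i]|+|C_{j+1}\cap[i]|$ moves
  of length $2$.
\end{itemize}
The idea is that the gaps between consecutive particles store a set, one bit per
gap. Shuffle $0$ chooses this set. The later shuffles update it so that
it equals $S\sd C_j$ during squeeze $j$, and the squeeze checks that it has at
most $k$ elements.

\begin{claim}\label{claim:cover-trip}
If $G$ has a vertex cover $S$ of size $k$, then the schedule has a round trip.
\end{claim}

\begin{proof}
For $j\in[m]$, let $z_{ij}=2\,|(S\sd C_j)\cap[i]|$.
By Observation~\ref{obs:cover}, $0\le z_{1j}\le\dots\le z_{nj}\le n$.
We will have particle $i$ at position $in+z_{ij}$ just before and just after
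squeeze~$j$.

In squeeze $j$, particles $1,\dots,n$ in turn move down from $in+z_{ij}$ to
$z_{ij}$, which preserves their order. The second half of the squeeze retraces
the first.

In a shuffle, we keep particle $i$ within the interval $[in,\,in+n]$,
which also preserves the order.
For $0<j<m$, particle $i$ needs $|z_{i,j+1}-z_{ij}|/2$ moves of length $2$
to reach its next position.
This number is at most $n$, and has the parity of
$|C_j\cap[i]|+|C_{j+1}\cap[i]|$.
So an even number of moves is left over, and the particle spends them stepping
back and forth.
Likewise, in shuffles $0$ and $m$, the $n$ unit moves can take the particle
from its home position to $in+z_{i1}$, and from $in+z_{im}$ back home,
because $z_{i1}$ and $z_{im}$ are even and at most~$n$.
\end{proof}

\begin{claim}\label{claim:run-cover}
If the schedule has a run, from any initial state, then $G$ has a vertex cover
of size~$k$.
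\end{claim}

\begin{proof}
For a state $y$, let $u_i=\lfloor y_i/2\rfloor$, so that
$0=u_0\le u_1\le\dots\le u_n$, and define
\[
  X=\{\,i\in[n] : u_i-u_{i-1}\text{ is odd}\,\}.
\]
Then $|X|\le u_n$.
All moves of a squeeze have length divisible by $4$, so $X$ has a constant value
$X_j$ throughout squeeze~$j$.
In this squeeze, particle $n$ makes a move of length $n^2$ inside $[0,n^2+n]$.
Just before or just after that move, we must have $y_n\le n$, and so $u_n\le k$.
Hence $|X_j|\le k$.

A move of length $2$ changes the corresponding $u_i$ by $\pm1$.
Thus, for $0<j<m$ and $0\le i\le n$, shuffle $j$ changes $u_i$ by
$|C_j\cap[i]|+|C_{j+1}\cap[i]|$ modulo~$2$.
It therefore flips the parity of $u_i-u_{i-1}$ exactly when
$i\in C_j\sd C_{j+1}$. In other words, $X_{j+1}=X_j\sd C_j\sd C_{j+1}$.
So the set $S=X_j\sd C_j$ does not depend on $j$, and
$|S\sd C_j|=|X_j|\le k$ for all~$j$.
Now apply Observation~\ref{obs:cover}.
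\end{proof}

\subsection{Serpentine Gadget}

Next we turn the schedule $(p_1,\ell_1),\dots,(p_T,\ell_T)$ into a closed chain
$K$; refer to Figure~\ref{fig:serpentine}.
Let $N=T+n+2$ and $M=2N$. In cyclic order, $K$ consists of
\[
  \text{spine},\quad \text{row }0,\quad \text{link }0,\quad \text{row }1,\quad
  \text{link }1,\quad\dots,\quad \text{link }n,\quad \text{row }n+1.
\]
It has $N$ segments that are meant to be vertical, which we call \defn{posts}.
Each post has a length and a \defn{time}:
\begin{itemize}
\item The \defn{spine} is a post of length $(n+1)(Mn+1)$ and time $-1$.
\item \defn{Link} $i$ is a post of length $Mn+1$.
  Its time is $T+1$ if $i$ is even, and $0$ if $i$ is odd.
\item For each $t$ with $p_t=i$, \defn{row} $i$ contains a post of length
  $M\ell_t$ and time $t$, called a \defn{jump}.
  These jumps appear in order of increasing time if $i$ is even,
  and decreasing time if $i$ is odd. Rows $0$ and $n+1$ have no jumps.
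\end{itemize}
Number the posts $0,1,\dots,N-1$ along $K$, starting with the spine.
If post $a$ has time $\tau_a$, then its \defn{intended abscissa} is
\[
  x_a=M\tau_a+a.
\]
These numbers are distinct. We complete the rows by joining each two cyclically
consecutive posts $a$ and $b$ with a segment of length $|x_b-x_a|$.
In particular, row $0$ (the floor) and row $n+1$ (the ceiling) are single
segments.

\begin{figure}[t]\centering
\begin{tikzpicture}[x=0.09cm,y=0.065cm,font=\small]
  \foreach \t/\x in {0/8,1/24,2/40,3/56,4/72}{
    \draw[gray,dashed] (\x,-4) -- (\x,103);
    \node[below] at (\x,-4) {$\Lambda_{\t}$};
  }
  \draw[semithick] (-16,99) -- (-16,0) -- (81,0) -- (81,33) -- (66,33)
    -- (66,17) -- (19,17) -- (19,33) -- (4,33) -- (4,66) -- (37,66)
    -- (37,18) -- (54,18) -- (54,66) -- (87,66) -- (87,99) -- cycle;
  \draw[very thick,blue] (81,0) -- (81,33) (4,33) -- (4,66) (87,66) -- (87,99);
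  \draw[very thick,red] (66,33) -- (66,17) (19,17) -- (19,33)
    (37,66) -- (37,18) (54,18) -- (54,66);
  \node[left] at (-16,50) {spine};
  \node[right,blue] at (81,16) {link $0$};
  \node[left,blue] at (4,50) {link $1$};
  \node[right,blue] at (87,82) {link $2$};
  \node[above] at (32,0) {row $0$};
  \node[above] at (16,33) {row $1$};
  \node[above] at (16,66) {row $2$};
  \node[below] at (32,99) {row $3$};
\end{tikzpicture}
\caption{The serpentine for the toy schedule $(1,1),(2,3),(2,3),(1,1)$ with
  $n=2$ and $M=16$, drawn with jumps in red.
  This configuration represents the round trip in which $(y_1,y_2)$ takes the
  values $(2,4),(1,4),(1,1),(1,4),(2,4)$.
  When the two particles share a position, their rows are one unit apart.}
\label{fig:serpentine}
\end{figure}

For $0\le t\le T$, let $\Lambda_t$ be the vertical line $x=Mt+N$.
Suppose that every post is vertical and lies at its intended abscissa.
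Then $\Lambda_t$ separates the posts of time at most $t$ from the later ones.
Because $n$ is even, all even rows run rightward and all odd rows run leftward,
and each row crosses each line $\Lambda_t$ exactly once.
The only post between $\Lambda_{t-1}$ and $\Lambda_t$ is the jump of time~$t$.
We translate between runs and configurations by the following rule:
\begin{equation}\label{eq:rule}
  \text{row $i$ crosses $\Lambda_t$ at height $My^t_i+i$.}
\end{equation}
For integers $y$ and $y'$, we have
\begin{equation}\label{eq:order}
  My+i<My'+(i+1)\quad\Longleftrightarrow\quad y\le y'.
\end{equation}

\begin{claim}\label{claim:trip-flat}
If the schedule has a round trip, then $K$ has a noncrossing configuration.
It can be chosen so that the ceiling is horizontal and no point lies above it.
\end{claim}

\begin{proof}
Put the posts at their intended abscissas, and draw the rows according
to~\eqref{eq:rule}. The jump of time $t$ then has length $M\ell_t$.
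By~\eqref{eq:order}, the rows are in strictly increasing order on every line
$\Lambda_t$. Between consecutive lines only one row changes height,
so the rows are disjoint there.

Left of $\Lambda_0$ and right of $\Lambda_T$, row $i$ is horizontal at its home
height $i(Mn+1)$. Thus the links and the spine have the correct lengths.
Each link joins two neighboring rows and meets no other row, and links on the
same side join disjoint pairs of rows.
The spine lies to the left of everything except the ends of the floor and ceiling.
\end{proof}

\begin{claim}\label{claim:flat-run}
If $K$ has a noncrossing configuration, then the schedule has a run.
\end{claim}

\begin{proof}
Traverse $K$ in the order of its posts. By applying an isometry, we may assume
that the posts are vertical, the ceiling is traversed leftward,
and the spine is traversed downward and ends at $(x_0,0)$.

The horizontal displacements around $K$ sum to zero.
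The ceiling contributes $x_0-x_{N-1}\equiv-(N-1)\pmod M$.
The other horizontal segments contribute $\pm(x_a-x_{a-1})$ for $0<a<N$,
where $x_a-x_{a-1}\equiv1\pmod M$.
By Observation~\ref{obs:mod}, all of these signs are $+$.
So every post lies at its intended abscissa.

The vertical displacements also sum to zero.
Modulo $M$, the spine contributes $-(n+1)$, each of the $n+1$ links contributes
$\pm1$, and the jumps contribute~$0$.
By Observation~\ref{obs:mod} again, every link is traversed upward.

It follows that the horizontal segments of row $i$ have heights congruent to $i$
modulo~$M$, so \eqref{eq:rule} defines integers $y^t_i$.
The floor has height $0$ and the ceiling has height $(n+1)(Mn+1)$,
which gives $y^t_0=0$ and $y^t_{n+1}=n^2+n$.
Because link $i$ goes upward, row $i+1$ is above row $i$ on the line nearest to
that link ($\Lambda_0$ or $\Lambda_T$).
These two rows are disjoint $x$-monotone paths, so they have the same order on
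every line $\Lambda_t$. By~\eqref{eq:order}, each $y^t$ is a state.
Finally, the only post between $\Lambda_{t-1}$ and $\Lambda_t$ belongs to row
$p_t$ and has length $M\ell_t$. Hence $y^0,\dots,y^T$ is a run.
\end{proof}

\subsection{Correctness}

We can now finish the proof of Theorem~\ref{th:closed}.
The schedule has $T=\Theta(mn^2)$ moves, each of length at most $n^2$.
So $K$ has $2N=O(mn^2)$ segments, each of length $O(N^2)$, and we can list its
unit edges in polynomial time.
If $G$ has a vertex cover of size $k$, then $K$ has a noncrossing configuration
by Claims~\ref{claim:cover-trip} and~\ref{claim:trip-flat}.
The converse follows from Claims~\ref{claim:flat-run} and~\ref{claim:run-cover}.
\qed

\section{HP Folding of Open Chains is Strongly NP-complete}

\begin{theorem}[\cite{DILU}]\label{th:hp}
HP folding of fixed-angle orthogonal equilateral open chains is strongly
NP-complete, even when the two endpoints are the only H vertices.
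\end{theorem}

\begin{proof}
Replace each edge of $K$ by three collinear unit edges, obtaining a closed chain
$3K$. Choose one such triple in the ceiling and delete its middle edge.
Call the resulting open chain $Q$, and label its endpoints H and its other
vertices~P.
A noncrossing configuration of $K$ clearly gives one of $Q$ with an H--H contact.

Conversely, take a noncrossing configuration of $Q$ whose endpoints are at
distance~$1$. Place it on the integer grid with its first segment pointing right.
The first and last segments are both horizontal and have length $1$ modulo~$3$,
and all other segments have length divisible by~$3$.
So the vector from the first vertex to the last is congruent to $(1\pm1,0)$
modulo~$3$. Because it is a unit vector, it equals $(-1,0)$,
and the last segment also points right.
Restoring the deleted edge therefore creates two straight angles.
It creates no crossing, because it is an unused unit grid edge between two
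vertices of~$Q$. We obtain a noncrossing configuration of $3K$, and hence of~$K$.
\end{proof}

\section{Packing Open Chains into Squares is Strongly NP-complete}

\begin{theorem}[\cite{DILU}]\label{th:square}
Packing a fixed-angle orthogonal equilateral open chain into an $s\times s$
square is strongly NP-complete, even for chains of length $O(s)$.
\end{theorem}

\begin{proof}
Let $L\ge12$ be the length of $3K$, and let $s=4L$.
At each end of $Q$ we attach, at a right angle, an \defn{arm} of four segments.
We specify the arms by their intended placements, starting from their free ends:
\begin{align*}
  A&:\ (s,0),\ (0,0),\ (0,s),\ (L+1,s),\ (L+1,s-3);\\
  B&:\ (s,1),\ (1,1),\ (1,s-1),\ (L,s-1),\ (L,s-3).
\end{align*}
The whole chain has length $4s+3L+1\le5s$.

If $G$ has a vertex cover of size $k$, place the arms as intended and hang $Q$
from their ends, in the configuration obtained from
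Claims~\ref{claim:cover-trip} and~\ref{claim:trip-flat}.
Then $Q$ lies on or below the line $y=s-3$ and within distance $L/2$ of
$(L,s-3)$. So it stays in the square and meets the arms only at its endpoints.

Conversely, consider any packing.
The first two segments of $A$ have length $s$, so they are sides of the square,
and by symmetry we may assume that they are placed as intended.
The other two segments of $A$ are then forced, because they must stay in the square.
All vertices are now grid points, and $B$ lies in $[1,s]^2$.
The first segment of $B$ is horizontal and has length $s-1$,
so the second lies on $x=1$ or $x=s$.
Let $v$ be the vertex between the second and third segments of~$B$.
The subchain from $v$ to $(0,s)$ has length $3L+4<s-1$,
so $v$ lies neither on $x=s$ nor on $y=1$.
Since $A$ occupies $(1,s)$, the second segment of $B$, which has length $s-2$,
must run from $(1,1)$ to $v=(1,s-1)$.
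The last two segments of $B$ must then go right and down to stay in the square.
Hence the endpoints of $Q$ are at distance~$1$.
By the proof of Theorem~\ref{th:hp}, $K$ has a noncrossing configuration,
so $G$ has a vertex cover of size~$k$.
\end{proof}

These chains leave most of the square empty. Our reduction therefore does not
address the dense version of the problem, left open in \cite{Abel,DILU,MIT},
in which the chain must visit every grid point of the box.

\end{document}
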